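\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\begin{abstract}
We prove that for $5\leq m<\omega$ the collineation group of Hall's free projective plane $\pi^m$ has a free group of infinite rank as a free factor. In particular it is not finitely generated, in contrast with Sandler's theorem of 1963 on $\pi^4$. We further show that it is generated by finitely many elements together with the collineations arising from the projectivities of one line of $\pi^{m-1}$. The free decomposition extends to free generalized $n$-gons for every $n\geq 3$, and their collineation groups are finitely generated exactly in the least possible rank. Finally, all these groups act properly on CAT(0) cube complexes.
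\end{abstract}

\title[Collineation Groups of Free Planes and Polygons]{The Collineation Groups of Free Projective Planes and Free Generalized Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The free projective planes $\pi^m$ of Hall \cite{hall} resemble free groups in many ways. They are classified by a rank, and their finitely generated subplanes are again free. Hyttinen and Paolini \cite{HP} proved that they are all elementarily equivalent, with a strictly stable theory, and Ammer and Tent \cite{AT} extended this to the free generalized polygons of Tits \cite{tits}. The subject of this paper is the automorphism groups of these geometries.

By Nielsen's theorem, the automorphism group of a free group of finite rank is finitely generated. The corresponding problem for planes was taken up by Sandler, who found a finite generating set for $\Aut(\pi^4)$ in \cite{sandler1} and a finite presentation in \cite{sandler2}. In higher rank there are results on finite subgroups, see e.g.\ Alltop \cite{alltop}. But to our knowledge no generating set of $\Aut(\pi^m)$ has been determined for any $m\geq5$, and it has remained unknown whether a finite one exists. For instance, the recent application of Sandler's work to Scott sentences \cite{paolini} concerns $\pi^4$ only.

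We settle the problem in every finite rank. The answer is the opposite of Nielsen's.

\begin{theorem}[Main Theorem]\label{main}
Let $5\leq m<\omega$. Then $\Aut(\pi^m)$ is a free product $H*\mathbb F_\omega$, where $\mathbb F_\omega$ is a free group of countably infinite rank.
\end{theorem}

Together with Sandler's theorem, this gives at once:

\begin{corollary}[Main Corollary]
For $4\leq m<\omega$, the group $\Aut(\pi^m)$ is finitely generated if and only if $m=4$. For $m\geq5$ it is not Hopfian, and every countable group is a quotient of it.
\end{corollary}

A part of Nielsen's theorem does survive. The plane $\pi^m$ is freely generated by $\pi^{m-1}$ and a new point $x$ on a line $\ell$ of $\pi^{m-1}$. If $\rho$ is a projectivity of $\ell$ whose centres and axes lie in $\pi^{m-1}$, then there is a unique collineation which fixes $\pi^{m-1}$ pointwise and sends $x$ to $\rho(x)$ (cf.\ Construction~\ref{elementary}). We call these collineations \emph{elementary}.

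\begin{theorem}\label{generators}
Let $5\leq m<\omega$. The elementary collineations form the whole pointwise stabilizer of $\pi^{m-1}$. Together with finitely many further collineations, they generate $\Aut(\pi^m)$.
\end{theorem}

We obtain Theorem~\ref{main} as the case $n=3$ of a result on generalized $n$-gons. Here $F(T)$ denotes the free completion of $T$ (cf.\ Definition~\ref{completion}). The statement covers the completions of all finite hat-racks in the sense of \cite{AT}.

\begin{theorem}\label{polygons}
Let $n\geq3$, let $T$ be a finite tree containing a path of length $n+3$, and let $G$ be the collineation group of the generalized $n$-gon $F(T)$.
\begin{enumerate}[(1)]
\item If $T$ is a path of length $n+3$, then $G$ is finitely generated.
\item Otherwise $G$ is a free product $H*\mathbb F_\omega$.
\end{enumerate}
\end{theorem}

The same tools also restrict the subgroups of $G$.

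\begin{theorem}\label{cubes}
Every group $G$ as in Theorem~\ref{polygons} acts properly on a locally finite CAT(0) cube complex. Hence $G$ has the Haagerup property, and its subgroups with Kazhdan's property (T) are finite.
\end{theorem}

Our method comes from \cite{HP}. HF-constructions, which build a plane one element at a time, are due to Siebenmann \cite{sieben}. Hyttinen and Paolini exploit the fact that a single plane has many of them, which can be restricted to subsets and rearranged. In \cite[Construction 9.1]{HP} they also exhibit a configuration in which one element must come last in \emph{every} HF-ordering, and they use it to refute superstability. We consider generating configurations in which there are exactly \emph{two} adjacent candidates for the last step. Each of them divides the HF-constructions of the plane into two classes. We show that these divisions are the edges of a tree, on which the collineation group acts with finite edge stabilizers. Only well-founded constructions are needed for this.

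We mention some related work in other settings. For free Steiner loops, tameness of automorphisms and the failure of finite generation on more than three generators were proved in \cite{GRRS}. The strategy of factoring automorphisms into simple moves, and recording only the sufficiently complicated ones, is familiar from the study of Cremona groups \cite{BLZ}. The complex in Theorem~\ref{cubes} is modelled on those of Farley \cite{farley}. We do not give a presentation of the factor $H$, and we prove Theorem~\ref{generators} for planes only.

Section~\ref{s:art} collects definitions and known facts, and Section~\ref{s:hf} develops the calculus of HF-chains. We build the tree in Section~\ref{s:tree}, and Section~\ref{s:rigid} provides the vertices needed to find edges with trivial stabilizer. Theorems~\ref{main} and~\ref{polygons} are proved in Sections~\ref{s:free} and~\ref{s:min}, Theorem~\ref{generators} in Section~\ref{s:gen}, and Theorem~\ref{cubes} in Section~\ref{s:cubes}.

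\section{State of the Art}\label{s:art}

\begin{convention}
We fix $n\geq3$. Graphs are bipartite, with vertices of two \emph{types}, points and lines. Isomorphisms preserve types, and automorphisms are called \emph{collineations}. Sets of vertices are regarded as induced subgraphs. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.
\end{convention}

\begin{definition}
A \emph{generalized $n$-gon} is a graph of diameter $n$ and girth $2n$ in which all valencies are at least $3$. For $n=3$ this is a non-degenerate projective plane. Vertices at distance $n$ are \emph{opposite}.

If $a$ and $b$ are opposite, the \emph{perspectivity} from $a$ to $b$ is the bijection sending each neighbour $x$ of $a$ to the unique neighbour of $b$ at distance $n-2$ from $x$. A \emph{projectivity} is a composition of perspectivities along a walk in the opposition relation.
\end{definition}

In a generalized $n$-gon, a path of length less than $n$ is the unique geodesic between its ends. We use this without comment.

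\begin{definition}[\cite{tits}]\label{completion}
Let $A$ be a connected graph of girth at least $2n$. Join every two vertices at distance $n+1$ by a new path of length $n-1$, and repeat this $\omega$ times. The union is the \emph{free completion} $F(A)$.
\end{definition}

\begin{fact}\label{f:polygon}
\begin{enumerate}[(1)]
\item If $T$ is a finite tree containing a path of length $n+3$, then $F(T)$ is a generalized $n$-gon with all valencies infinite (\cite{tits}, \cite[Section 2]{AT}).
\item In a generalized $n$-gon, any two vertices of the same type have a common opposite (\cite[Lemma 1.5.1]{kramer}).
\end{enumerate}
\end{fact}

\begin{remark}\label{opposites}
Let $v$ be opposite to $u$ and $w$, and let $c$ be a neighbour of $v$. Every neighbour of $c$ outside the geodesics from $c$ to $u$ and to $w$ is then opposite to both. So if valencies are infinite, there are infinitely many common opposites.
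\end{remark}

\begin{definition}[cf.\ \cite{sieben,HP,AT}]
Let $B$ be a finite graph of girth at least $2n$.
\begin{enumerate}[(1)]
\item A \emph{loose end} of $B$ is a vertex of valency at most $1$. It is \emph{pendant} if its valency is $1$, and \emph{isolated} otherwise.
\item A \emph{clean arc} of $B$ is a path on $n-2$ vertices, all of valency $2$ in $B$. Its \emph{endpoints} are the two vertices outside it which are adjacent to it.
\item A \emph{piece} of $B$ is a clean arc or a single loose end.
\item An \emph{HF-chain} is a sequence $A_0\subseteq A_1\subseteq\cdots$ of finite graphs in which each $A_{i+1}\setminus A_i$ is a piece of $A_{i+1}$. We write $A\leq_{HF}B$ if there is an HF-chain from $A$ to $B$.
\end{enumerate}
\end{definition}

For $n=3$ a piece is a vertex of valency at most $2$, and finite HF-chains are the finite HF-orderings of \cite{HP}.

\begin{notation}[cf.\ \cite{hall,AT}]
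For a finite graph $A$ with $e$ edges, let
\[\delta(A)=(n-1)|A|-(n-2)e.\]
Adding a clean arc, a pendant vertex or an isolated vertex increases $\delta$ by $0$, $1$ or $n-1$, respectively.
\end{notation}

\begin{notation}[\cite{hall}]
Let $n=3$ and $4\leq m<\omega$. The configuration $\pi^m_0$ consists of a line $\ell$, points $x_1,\dots,x_{m-2}$ on $\ell$, and two points $p,q$ off $\ell$. The plane $\pi^m$ is obtained from it by alternately adding, as new elements, all missing joins and all missing intersections.
\end{notation}

\begin{fact}\label{f:planes}
Let $n=3$.
\begin{enumerate}[(1)]
\item Suppose that a non-degenerate projective plane is the union of an HF-chain starting at $\emptyset$, along which $\delta$ is eventually equal to $k+4$. Then it is isomorphic to $\pi^k$ (\cite{sieben}, see also \cite[Section 2]{HP}).
\item A configuration which is closed under joins and intersections and contains no quadrangle is either a forest, or a union of internally disjoint paths of length $3$ between a point and a line. (This is the usual list of degenerate planes, see \cite{hall}.)
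\end{enumerate}
\end{fact}

\begin{fact}[{cf.\ \cite[Chapter I]{serre}}]\label{f:groups}
\begin{enumerate}[(1)]
\item A group acting on a connected graph with finitely many orbits of vertices and edges is generated by the stabilizers of representatives of the vertex orbits, together with finitely many further elements.
\item Let $G$ act on a tree so that all setwise edge stabilizers are trivial. Suppose that $t$ is a vertex, and that the edge orbits are represented without repetition by edges $e_i$ $(i\in I)$, where $e_i$ joins $t$ to $g_it$. Then the $g_i$ freely generate a free group $\mathbb F$, and $G=G_t*\mathbb F$.
\end{enumerate}
\end{fact}

\section{HF-Chains}\label{s:hf}

\begin{context}
From now on $T$ is a finite tree containing a path of length $n+3$. We put $\Gamma=F(T)$, $G=\Aut(\Gamma)$ and $r=\delta(T)$. Unless stated otherwise, sets of vertices are subsets of $\Gamma$.
\end{context}

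For planes, the second item below is \cite[Remark 5.1]{HP}.

\begin{lemma}\label{trace}
Let $X\subseteq B$ be finite.
\begin{enumerate}[(1)]
\item If a piece $\gamma$ of $B$ meets $X$, then either $\gamma$ contains a loose end of $X$, or $\gamma$ is a clean arc of both $B$ and $X$, with the same endpoints. In particular, $\gamma$ contains a piece of $X$.
\item If $A\leq_{HF}B$, then $A\cap X\leq_{HF}X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all vertices of $\gamma\cap X$ have valency $2$ in $X$, then $X$ contains all their neighbours in $B$. As $\gamma$ is connected, (1) follows. Applying (1) repeatedly gives $X\setminus\gamma\leq_{HF}X$, and (2) follows by induction on the length of the chain.
\end{proof}

\begin{definition}
A finite set $A$ is \emph{strong} if $A\leq_{HF}B$ for every finite $B\supseteq A$. A \emph{frame} is a strong set $A$ with $\delta(A)=r$. A \emph{construction} is an HF-chain from $\emptyset$ to a frame.
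\end{definition}

\begin{proposition}\label{basic}
\begin{enumerate}[(1)]
\item The empty set is strong, $T$ is a frame, and every finite set lies in a frame.
\item If $A\leq_{HF}B$ and $B$ is strong, then so is $A$. The intersection of two strong sets is strong.
\item If $A\subseteq B$ are strong, then $\delta(A)\leq\delta(B)\leq r$. Moreover $\delta(A)=\delta(B)$ if and only if the HF-chains from $A$ to $B$ add only clean arcs.
\item Every finite set $Y$ lies in a least strong set $[Y]$. A strong set $B\supseteq Y$ equals $[Y]$ if and only if every piece of $B$ meets $Y$.
\item A vertex with three neighbours in a strong set belongs to that set.
\end{enumerate}
\end{proposition}

\begin{proof}
The graph $\Gamma$ is the union of an HF-chain $(A_i)$ which starts at $\emptyset$, passes through $T$, and afterwards adds only clean arcs. By Lemma~\ref{trace}(2), a set $A$ is strong if and only if $A\leq_{HF}A_i$ for some $i$. This gives (1), (3) and the first part of (2). If $A$ and $B$ are strong, then $A\leq_{HF}A\cup B$, and so $A\cap B\leq_{HF}B$. This completes (2) and shows that $[Y]$ exists.

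A piece of $[Y]$ avoiding $Y$ could be removed, contrary to minimality. If $B\supsetneq[Y]$, the last step of an HF-chain from $[Y]$ to $B$ adds a piece of $B$ avoiding $Y$. This proves (4). Item (5) follows from $A\leq_{HF}A+x$.
\end{proof}

\begin{lemma}\label{arc}
Let $A$ be strong, and let $\gamma$ be the interior of a path of length less than $n$ with both ends in $A$. If $\gamma\not\subseteq A$, then $\gamma$ is a clean arc of $A\cup\gamma$ disjoint from $A$, and $A\cup\gamma$ is strong.
\end{lemma}

\begin{proof}
Take an HF-chain $(A_i)$ from $A$ to a frame containing $\gamma$. Let $A_j$ be its first term containing $\gamma$, and put $\gamma'=A_j\setminus A_{j-1}$. Then $\gamma'$ meets $\gamma$ and avoids $A$. No vertex of $\gamma$ is a loose end of $A\cup\gamma$. So by Lemma~\ref{trace}(1), $\gamma'$ is a clean arc of $A\cup\gamma$, with the same endpoints as in $A_j$. Thus $\gamma'\subseteq\gamma$, and $\gamma'=\gamma$ by cardinality. No vertex of $\gamma$ has a neighbour in $A_{j-1}\setminus A$, so we can reorder the chain to add $\gamma$ first.
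\end{proof}

\begin{definition}
For $Z\subseteq\Gamma$, let $\cl Z$ be the least superset of $Z$ which contains every path of length less than $n$ between two of its vertices. A \emph{factor} is a set $\cl A$ with $A$ strong.
\end{definition}

\begin{remark}\label{closure}
A collineation fixing $Z$ pointwise fixes $\cl Z$ pointwise.

If $A$ is strong, then by Lemma~\ref{arc} the factor $\cl A$ is the union of an HF-chain of strong sets which starts at $A$ and adds only clean arcs. Hence $[Y]\subseteq\cl A$ for finite $Y\subseteq\cl A$, and a strong set $B\supseteq A$ lies in $\cl A$ if and only if $\delta(B)=\delta(A)$. It follows that $\delta(\cl A):=\delta(A)$ is well defined, and that $A$ is a frame if and only if $\cl A=\Gamma$.
\end{remark}

\begin{lemma}\label{extension}
Let $A$ be strong. Let $\Delta$ be a generalized $n$-gon which is the union of an HF-chain starting at $A'$ and adding only clean arcs. Then every isomorphism $f\colon A'\to A$ extends uniquely to an isomorphism $\Delta\to\cl A$. In particular, every isomorphism between frames extends to a unique element of $G$.
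\end{lemma}

\begin{proof}
Let $u,v$ be the endpoints of the first arc added to $A'$. They are not joined in $A'$ by a path of length less than $n$. By parity, $f(u)$ and $f(v)$ are joined by such a path in $\Gamma$. By Lemma~\ref{arc} its interior is a clean arc, and adding it to $A$ gives a strong set. So $f$ extends over the first arc.

Continuing, we embed $\Delta$ onto an induced subgraph of $\cl A$. As $\Delta$ has diameter $n$ and $\Gamma$ has girth $2n$, the image contains all paths of length less than $n$ between its vertices. So it equals $\cl A$. Uniqueness follows from the uniqueness of geodesics.
\end{proof}

\begin{remark}\label{planes}
Let $n=3$, and let $T$ be $\pi_0^m$ together with the lines $p\vee x_1$ and $q\vee x_2$. This tree is a path of length $6$ with $m-4$ further leaves attached. By Lemma~\ref{extension} we have $F(T)\cong\pi^m$. Here $r=m+4$, and $\pi^m_0$ is a frame.
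\end{remark}

\begin{lemma}\label{pendant}
Let $A$ and $A+x$ be strong, where $x\notin A$ is a loose end of $A+x$.
\begin{enumerate}[(1)]
\item If $B$ is strong and $A\subseteq B\subseteq\cl A$, then $x\notin B$, the set $B+x$ is strong, and $x$ has no neighbour in $B\setminus A$.
\item Suppose that $x$ is adjacent to $a\in A$, and that $b\in A$ is opposite to $a$. Let $x'$ be the image of $x$ under the perspectivity from $a$ to $b$, and let $P$ be the geodesic from $x$ to $x'$. Then $P$ avoids $A$, the set $A\cup P$ is strong, and the $n-1$ vertices of $P$ have valency $2$ in it. Moreover $A+x'$ is strong, $x'$ is pendant in it, and $\cl{A+x'}=\cl{A+x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction we may assume that $B\setminus A$ is a clean arc $\gamma$. We have $\gamma\neq\{x\}$, since $x$ has at most one neighbour in $A$. Now apply Lemma~\ref{arc} to $A+x$ and $\gamma$.

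(2) The geodesic from $x$ to $b$ has length $n-1$ and avoids $a$, so its second vertex lies outside $A+x$. Lemma~\ref{arc}, applied to its interior $P-x$, gives the assertions on $A\cup P$. Removing the clean arc $P-x'$ gives the others.
\end{proof}

\begin{construction}\label{elementary}
Let $A+x$ be a frame in which $x\notin A$ is pendant, with neighbour $a$. Let $\rho$ be the projectivity along a closed walk of opposite vertices of $\cl A$, based at $a$. By Lemma~\ref{pendant}(1) we may enlarge $A$ inside $\cl A$ so that it contains the walk. By Lemma~\ref{pendant}(2), $A+\rho(x)$ is then a frame in which $\rho(x)$ is pendant, with neighbour $a$. So Lemma~\ref{extension} gives a unique $g_\rho\in G$ which fixes $\cl A$ pointwise and sends $x$ to $\rho(x)$.
\end{construction}

\begin{definition}
Suppose that an HF-chain has terms $B$ and $B'=B\setminus(\gamma\cup\gamma')$, where $\gamma$ and $\gamma'$ are distinct pieces of $B$. A \emph{move on $(B',B)$} replaces the part between these terms by another HF-chain from $B'$ to $B$.
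\end{definition}

\begin{lemma}\label{moves}
If $A\subseteq B$ are strong, then any two HF-chains from $A$ to $B$ are connected by finitely many moves.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Let $\gamma$ and $\gamma'$ be the last pieces of the two chains. If they are equal, apply the induction hypothesis. Otherwise $B'=B\setminus(\gamma\cup\gamma')$ contains $A$, and it is strong by Proposition~\ref{basic}(2). Choose an HF-chain from $A$ to $B'$. Continue it to $B$ once through $B\setminus\gamma$ and once through $B\setminus\gamma'$. The two results differ by a move, and by induction they are connected to the respective given chains.
\end{proof}

\section{The Tree of Critical Frames}\label{s:tree}

\begin{definition}
A frame $C$ is \emph{critical} if it has exactly two pieces, both of them clean arcs, and their union $P(C)$ is a path on $n-1$ vertices. The \emph{feet} of $C$ are the two vertices of $C\setminus P(C)$ adjacent to $P(C)$.
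\end{definition}

For $n=3$ this says that one incident point-line pair has both valencies equal to $2$, and all other valencies are at least $3$. By Proposition~\ref{basic}(4) we have $C=[P(C)]$. So a critical frame is determined by $P(C)$.

\begin{notation}
Let $C$ be critical, and let $\sigma$ be an HF-chain of strong sets whose last term contains $C$ and whose first term does not. Consider the first term containing $C$. The piece added at that step meets $C$. Since $C$ has no loose end, Lemma~\ref{trace}(1) shows that it is one of the two pieces of $C$. We denote it by $s_\sigma(C)$.
\end{notation}

\begin{lemma}\label{flip}
Suppose that a move on $(B',B)$ changes $s_\sigma(C)$. Then $C\subseteq B$, both pieces of $C$ are pieces of $B$, and $B\setminus B'=P(C)$. Furthermore, $\delta(B')=r-1$, and $C$ is the only critical frame contained in $B$.
\end{lemma}

\begin{proof}
Write $B\setminus B'=\gamma\cup\gamma'$, with $\gamma,\gamma'$ pieces of $B$. In both chains the step completing $C$ must lie between $B'$ and $B$. Hence $C\subseteq B$ and $P(C)\subseteq\gamma\cup\gamma'$. A piece has at most $n-2$ vertices, so both $\gamma$ and $\gamma'$ meet $C$. By Lemma~\ref{trace}(1) they are the two pieces of $C$. Thus $B'$ arises from the frame $B$ by removing a clean arc and then a pendant vertex, and $\delta(B')=r-1$.

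Let $D\subseteq B$ be critical. Since $\delta(D)=r$, we have $D\not\subseteq B'$, so we may assume that $D$ meets $\gamma$. By Lemma~\ref{trace}(1), $\gamma$ is a piece of $D$ and its endpoints lie in $D$. One of these endpoints is in $\gamma'$, so $\gamma'$ is a piece of $D$ too. Hence $P(D)=P(C)$ and $D=C$.
\end{proof}

\begin{lemma}\label{side}
Let $B$ be a frame and let $C\not\subseteq B$ be critical. Then all HF-chains $\sigma$ from $B$ to a frame containing $C$ give the same value $s_\sigma(C)$.
\end{lemma}

\begin{proof}
Prolong two such chains to a common frame and connect them by moves. For each move on a pair $(D',D)$ we have $D'\supseteq B$, and so $\delta(D')=r$. By Lemma~\ref{flip} the value never changes.
\end{proof}

\begin{notation}
We write $s_B(C)$ for the value in Lemma~\ref{side}. Considering a chain through both frames, we see that
\begin{equation}\label{mono}\tag{$\star$}
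s_{B_1}(C)=s_{B_2}(C)\quad\text{whenever } B_1\subseteq B_2\text{ are frames and }C\not\subseteq B_2.
\end{equation}
If $\sigma$ is a construction whose last term $B$ does not contain $C$, we put $s_\sigma(C)=s_B(C)$. So every construction $\sigma$ defines a function $s_\sigma$ on the set of all critical frames, and prolonging $\sigma$ does not change this function.

Let $\mathcal T$ be the graph whose vertices are the functions $s_\sigma$. Two distinct functions are adjacent if they come from constructions which differ by one move. The group $G$ acts on $\mathcal T$.
\end{notation}

\begin{theorem}\label{tree}
The graph $\mathcal T$ is a tree. There is a $G$-equivariant bijection $C\mapsto e_C$ from the critical frames to the edges of $\mathcal T$, such that the ends of $e_C$ differ exactly at $C$.
\end{theorem}

\begin{proof}
Any two constructions can be prolonged to a common frame, so $\mathcal T$ is connected by Lemma~\ref{moves}.

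Suppose that $\sigma$ and $\tau$ differ by a move on $(B',B)$, and that $s_\sigma(C)\neq s_\tau(C)$. Let $D\neq C$ be critical. By Lemma~\ref{flip} we have $C\subseteq B$ and $D\not\subseteq B$. Hence, by \eqref{mono},
\[s_\sigma(D)=s_\tau(D)=s_B(D)=s_C(D).\]
So $s_\sigma$ and $s_\tau$ differ only at $C$, and the pair $\{s_\sigma,s_\tau\}$ is determined by $C$. Call this edge $e_C$. Every critical $C$ occurs, by the move on $(C\setminus P(C),C)$ which changes the last piece.

As $e_C$ is the only edge whose ends differ at $C$, it lies on no cycle.
\end{proof}

\begin{remark}\label{vertex}
Let $B$ be a frame with a pendant vertex $x$. Then $B$ contains no critical frame, for such a frame would lie in $B-x$, and $\delta(B-x)=r-1$. So $s_B$ is defined on all critical frames. It is the vertex of $\mathcal T$ given by any construction through $B$.
\end{remark}

\section{Rigid Vertices}\label{s:rigid}

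\begin{context}\label{large}
In this section and the next, $T$ is not a path of length $n+3$. Choose a leaf $x$ of $T$ such that $T_0=T-x$ still contains a path of length $n+3$, and put $E=\cl{T_0}$. Then $\delta(E)=r-1$. By Lemma~\ref{extension} and Fact~\ref{f:polygon}, $E\cong F(T_0)$ is a generalized $n$-gon with infinite valencies. Distances in $E$ agree with those in $\Gamma$.
\end{context}

As in \cite[Construction 9.1]{HP}, we now build a configuration whose last step is forced. We need it to generate all of $E$ and to have no symmetry. We write $[v]$ for $[\{v\}]$.

\begin{proposition}\label{rigid}
Let $c\in E$, and let $X\subseteq E$ be finite. Then $c$ has a neighbour $v\in E\setminus X$ such that:
\begin{enumerate}[(1)]
\item $X\cup T_0\subseteq[v]\subseteq E$;
\item $[v]$ has exactly one piece, which is a clean arc containing $v$;
\item every element of $G$ fixing $v$ fixes $E$ pointwise.
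\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a cycle of opposite vertices.}
Choose a finite set $Y_0\subseteq E$ of vertices of the type of $c$, with $c\in Y_0$ and $|Y_0|\geq2$, such that every vertex of $X\cup T_0$ lies in $Y_0$ or has three neighbours in $Y_0$. Order $Y_0$ cyclically. Between any two consecutive members insert a new common opposite in $E$, using Remark~\ref{opposites}.

We obtain a periodic sequence $(a_j)_{j\in\mathbb Z}$ with $a_0=c$, in which $a_j$ is opposite to $a_{j+1}$ and $a_{j-1}\neq a_{j+1}$. Let $Y$ be its set of values and put $t=4|Y|$. Each member of $Y$ occurs four times among $a_1,\dots,a_t$, and $a_t=a_{-t}=c$. By Proposition~\ref{basic}(5) we have $X\cup T_0\subseteq[Y]$.

For a neighbour $z_0\in E$ of $a_0$, let $z_j$ be the neighbour of $a_j$ obtained from $z_0$ by the successive perspectivities. Each map $z_0\mapsto z_j$ is injective, and only finitely many vertices have two neighbours in $Y$. So we can choose $z_0\notin[Y]$ such that no $z_j$ with $|j|\leq t$ has two neighbours in $Y$. Since $a_{j-1}\neq a_{j+1}$, this implies
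\begin{equation}\label{noback}\tag{$\star\star$}
z_{j-1}\neq z_{j+1}\qquad(|j|<t).
\end{equation}

\emph{Step 2: a chain of clean arcs.}
Put $B_0=[Y+z_0]$. Both $[Y]$ and $B_0$ lie between $T_0$ and $E$, so they have the same $\delta$. The last piece $\gamma_0$ of an HF-chain from $[Y]$ to $B_0$ is therefore a clean arc. It avoids $Y$, so it contains $z_0$ by Proposition~\ref{basic}(4). Thus $a_0$ is an endpoint of $\gamma_0$. Let $y$ be the other endpoint.

The geodesic from $z_0$ to $a_1$ avoids $a_0$. If it lies in $B_0$, then it must run along $\gamma_0$, and so $z_1=y$. In the same way, $z_{-1}=y$ if the geodesic from $z_0$ to $a_{-1}$ lies in $B_0$. By \eqref{noback} these cannot both happen. Reversing the indices if necessary, we assume that the first geodesic does not lie in $B_0$.

For $1\leq j\leq t$, let $\gamma_j$ be the interior of the geodesic from $z_{j-1}$ to $a_j$. Its last vertex is $z_j$. Put $B_j=B_{j-1}\cup\gamma_j$. We claim that $B_j$ is strong, and that $\gamma_j$ is a clean arc of $B_j$ disjoint from $B_{j-1}$.

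By Lemma~\ref{arc} it suffices to show inductively that $\gamma_j\not\subseteq B_{j-1}$. This holds for $j=1$. Suppose that the claim holds for some $j<t$ and that $\gamma_{j+1}\subseteq B_j$. The geodesic from $z_j$ to $a_{j+1}$ avoids $a_j$, so it runs back along $\gamma_j$. Then $z_{j+1}=z_{j-1}$, contrary to \eqref{noback}. The claim follows.

\emph{Step 3: verification.}
Put $B=B_t\subseteq E$ and $v=z_t$. Then $v$ is a neighbour of $c$ outside $X$. The set $S=\{z_0\}\cup\gamma_1\cup\dots\cup\gamma_t$ is a path from $z_0$ to $v$. In $B$, the vertices $z_0,\dots,z_{t-1}$ have valency $3$, the other vertices of $S$ have valency $2$, and the vertices of $Y$ have valency at least $4$.

A piece of $B$ meeting $B_0$ would contain a piece of $B_0$, by Lemma~\ref{trace}(1). It would then meet $Y+z_0$, which the valencies exclude. So all pieces of $B$ are clean arcs inside $S\setminus\{z_0,\dots,z_{t-1}\}$. The only component of this set with $n-2$ vertices is $\gamma_t$, and the others are smaller. Hence $\gamma_t$ is the only piece of $B$, and $B=[v]$ by Proposition~\ref{basic}(4). This proves (1) and (2).

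Let $g\in G$ fix $v$. Then $g$ stabilizes $B=[v]$. For a vertex of $S-z_0$, its neighbours of valency at most $3$ in $B$ are exactly its neighbours along the path $S$. Moving along $S$ from $v$, we see that $g$ fixes $S$ pointwise. For $1\leq j\leq t$, the only neighbour of $z_j$ of valency at least $4$ in $B$ is $a_j$. So $g$ fixes $Y$ pointwise. Every vertex of $T_0\setminus Y$ is the unique common neighbour of two vertices of $Y$. Hence $g$ fixes $T_0$ pointwise, and therefore also $E$.
\end{proof}

\section{Free Decomposition}\label{s:free}

\begin{proof}[Proof of Theorem~\ref{polygons}(2)]
We work in Context~\ref{large}. For a vertex $y$ put $h(y)=|[y]|$. This function is $G$-invariant. By the \emph{label} of a critical frame we mean the unordered pair of the values of $h$ at its feet. It is $G$-invariant as well.

Let $u$ be the neighbour of $x$ in $T$. By Proposition~\ref{rigid}, $h$ is unbounded on the vertices of $E$ of either type. So we can choose $w\in E$ of the type of $u$ with $h(w)>h(u)$. Let $v_0\in E$ be opposite to $u$ and $w$, and let $c\in E$ be a neighbour of $v_0$.

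Apply Proposition~\ref{rigid} to $c$ and to larger and larger sets $X$, all containing $v_0$ and the geodesics from $c$ to $u$ and to $w$. We obtain vertices $v_1,v_2,\dots$ with
\[\max\{h(u),h(w),h(v_0)\}<h(v_1)<h(v_2)<\cdots.\]
By Remark~\ref{opposites}, each of them is opposite to $u$ and $w$.

Fix $i\geq1$ and put $A=[v_i]$. This set contains $T_0$ and the closed walk of opposite vertices
\[u,\ v_i,\ w,\ v_0,\ u.\]
Let $x=y_0,y_1,\dots,y_4$ be the successive images of $x$ along this walk, and let $P_j$ be the geodesic from $y_{j-1}$ to $y_j$. By Lemma~\ref{pendant}, each $A+y_j$ is a frame in which $y_j$ is pendant, and each $A\cup P_j$ is a frame. Let $g_i\in G$ fix $E$ pointwise and send $x$ to $y_4$, as in Construction~\ref{elementary}.

\smallskip
\noindent\emph{Claim. The frame $C_i=A\cup P_1$ is critical, and its stabilizer in $G$ is trivial.}

\smallskip
A piece of $C_i$ meeting $A$ would contain the unique piece of $A$, and hence $v_i$. But $v_i$ has valency $3$ in $C_i$. So the pieces of $C_i$ are the two clean arcs inside $P_1$, and $C_i$ is critical with feet $u$ and $v_i$. Suppose that $g$ stabilizes $C_i$. As $h(u)\neq h(v_i)$, it fixes both feet, and so it fixes $P_1$ pointwise. By Proposition~\ref{rigid}(3) it fixes $A$ pointwise too. Thus $g=1$, and the claim is proved.

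\smallskip
The frames $C_k$ $(k\geq1)$ have the distinct labels $\{h(u),h(v_k)\}$, so they lie in distinct orbits. Collapse all edges of $\mathcal T$ outside the orbits of the $e_{C_k}$. This gives a tree $\mathcal T'$ on which $G$ acts with trivial setwise edge stabilizers.

Keeping $i$ fixed, consider the vertices $t_j=s_{A+y_j}$ of $\mathcal T$ (cf.\ Remark~\ref{vertex}). By \eqref{mono} we have $t_0=s_T$, which does not depend on $i$. Also $t_4=g_it_0$.

The vertices $t_{j-1}$ and $t_j$ come from constructions which differ by a move on $(A,A\cup P_j)$. For $j=1$ they are the ends of $e_{C_i}$. For $j=2,3,4$, Lemma~\ref{flip} shows that they are either equal or the ends of an edge $e_C$ with $C\subseteq A\cup P_j$ and $P(C)=P_j$. The label of such a $C$ is, respectively,
\[\{h(v_i),h(w)\},\qquad\{h(w),h(v_0)\},\qquad\{h(v_0),h(u)\}.\]
None of these is the label of any $C_k$. So $t_1,\dots,t_4$ have the same image in $\mathcal T'$.

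Let $\bar t$ be the image of $s_T$ in $\mathcal T'$. We have shown that $e_{C_i}$ joins $\bar t$ to $g_i\bar t$ for every $i\geq1$. By Fact~\ref{f:groups}(2), $G$ is the free product of $G_{\bar t}$ and a free group with basis $g_1,g_2,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{polygons}(2) to the tree of Remark~\ref{planes}.
\end{proof}

\section{Minimal Rank}\label{s:min}

\begin{lemma}\label{small}
If $A$ is strong and $\delta(A)\leq2n+1$, then $|A|\leq3n-1$.
\end{lemma}

\begin{proof}
A forest with $e$ edges and $k$ components has $e+k$ vertices and $\delta=e+(n-1)k$. So we may assume that $A$ contains a cycle.

Take an HF-chain from $\emptyset$ to $A$, and consider its first term which is not a forest. That term has exactly one cycle, so it satisfies $\delta=e+(n-1)(k-1)$ and $e\geq2n$. It is therefore a $2n$-cycle with at most one pendant vertex.

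A clean arc can be added only between vertices at distance greater than $n$. So the only possible step from a $2n$-cycle adds a pendant vertex, after which $\delta=2n+1$. The only possible further step joins this vertex to the opposite of its neighbour. The result consists of three paths of length $n$ with common ends. It has $3n-1$ vertices and diameter $n$, so the chain cannot continue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polygons}(1)]
Here $r=2n+2$, so Lemma~\ref{small} applies to every strong set which is not a frame. Let $\mathcal X$ be the graph of frames with at most $5n$ vertices, two of them being adjacent if one contains the other. By Lemma~\ref{extension}, $G$ acts on $\mathcal X$ with finite stabilizers and with finitely many orbits of vertices and edges.

For a construction $\sigma$, let $\varphi(\sigma)$ be its first term which is a frame. Then $|\varphi(\sigma)|\leq3n$. If a move on $(B',B)$ changes $\varphi(\sigma)$, then $B'$ is not a frame, while $B$ is a frame containing both values. In that case $|B|\leq3n-1+2(n-2)\leq5n$. By Lemma~\ref{moves}, all the $\varphi(\sigma)$ lie in one component of $\mathcal X$. This component is $G$-invariant, and Fact~\ref{f:groups}(1) applies to it.
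\end{proof}

\section{Generators}\label{s:gen}

\begin{context}
In this section $n=3$ and $\Gamma=\pi^m$ with $5\leq m<\omega$, so $r=m+4$. A move now interchanges two consecutive one-vertex steps. A factor $E$ is \emph{maximal} if $\delta(E)=r-1$.

Let $\mathcal G$ be the graph whose vertices are the maximal factors, with the following edges. We join $\cl{A+x}$ to $\cl{A+y}$ whenever $A+x+y$ is a frame in which $x,y\notin A$ are distinct pendant vertices whose neighbours lie in $A$.
\end{context}

\begin{lemma}\label{connected}
\begin{enumerate}[(1)]
\item The graph $\mathcal G$ is connected.
\item In the situation of Construction~\ref{elementary}, every collineation fixing $\cl A$ pointwise has the form $g_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{exit} of a construction is its unique step $A\subset A+x$ from a non-frame to a frame. We attach a component of $\mathcal G$ to each exit. If $x$ is pendant, we take the component of $\cl A$. Every maximal factor arises in this way.

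Suppose that $x$ is isolated. A factor with $\delta\geq3$ contains vertices of both types, so we can choose $a\in\cl A$ of the type of $x$. By Lemma~\ref{pendant}(1) we may assume that $a\in A$. Call the common neighbour $x^*$ of $x$ and $a$ a \emph{connector} of $x$. By Lemma~\ref{arc}, $A+x^*+x$ is a frame in which $x$ is pendant. We take the component of $\cl{A+x^*}$.

This does not depend on $a$. Indeed, let $x^{**}$ be another connector, and enlarge $A$ accordingly. Removing $x$ from the frame $A+x+x^*+x^{**}$ leaves a frame in which $x^*$ and $x^{**}$ are pendant. So $\cl{A+x^*}$ and $\cl{A+x^{**}}$ are adjacent.

By Lemma~\ref{moves}, for (1) it suffices to show that no move changes the component. Consider a move on $(A,A+x+y)$. We may assume that $A+x+y$ is a frame and $A$ is not, since otherwise the exit is unchanged. Let $x$ and $y$ have $i$ and $j$ neighbours in $A$, respectively, with $i\leq j$.

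\smallskip
\noindent\underline{Case 1}. $j=2$.
Then $x$ and $y$ are not adjacent, and $y\in\cl A$. Both exits add $x$ to a set generating $\cl A$.

\smallskip
In the remaining cases $i,j\leq1$. We have $\delta(A)\geq r-4\geq5$. So by Lemmas~\ref{arc} and~\ref{pendant}(1) we may enlarge $A$ inside $\cl A$ until it contains vertices of both types. Connectors are taken to vertices of $A$.

\smallskip
\noindent\underline{Case 2}. $x$ and $y$ are adjacent, and $i=j=1$.
Both exits give the factor $\cl A$. Notice that the neighbours of $x$ and $y$ in $A$ are opposite, and that the perspectivity between them sends $x$ to $y$.

\smallskip
\noindent\underline{Case 3}. $x$ and $y$ are adjacent, $i=0$ and $j=1$.
Then $A+x$ is a frame and $y$ is a connector of $x$. Both exits give the component of $\cl{A+y}$.

\smallskip
\noindent\underline{Case 4}. $x$ and $y$ are adjacent, and $i=j=0$.
The exits give $\cl{A+x}$ and $\cl{A+y}$. Add connectors $x^*$ and $y^*$ to the frame $A+x+y$. Removing $y$ now leaves a frame in which $x$ and $y^*$ are pendant. So $\cl{A+x}=\cl{A+x^*+x}$ is adjacent to $\cl{A+x^*+y^*}$. By symmetry, so is $\cl{A+y}$.

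\smallskip
\noindent\underline{Case 5}. $x$ and $y$ are not adjacent.
Let $A^*$ be $A$ together with a connector for each of $x,y$ which is isolated. Then $A^*+x+y$ is a frame in which $x$ and $y$ are pendant. The exits give the components of $\cl{A^*+x}$ and $\cl{A^*+y}$, and these factors are adjacent.

\smallskip
This proves (1). For (2), let $g$ fix $\cl A$ pointwise. Take two HF-chains from $A$ to a common frame, one through $A+x$ and one through $A+g(x)$, and connect them by moves. All terms have $\delta\geq r-1$, so only Cases 1 and 2 can affect the exit. Thus each move either keeps the vertex added at the exit, or applies to it a perspectivity between vertices of $\cl A$. By Lemma~\ref{pendant}(1) that vertex has a unique neighbour in $\cl A$, so these perspectivities compose. As $x$ and $g(x)$ have the same neighbour in $\cl A$, we get $g(x)=\rho(x)$ for a projectivity $\rho$ along a closed walk. Hence $g=g_\rho$.
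\end{proof}

\begin{remark}\label{shrink}
Suppose that $A\subseteq B$ and $B\cup Z$ are strong, that $Z$ avoids $B$, and that no vertex of $Z$ has a neighbour in $B\setminus A$. Adding $Z$ to the terms of an HF-chain from $A$ to $B$ shows that $A\cup Z$ is strong. If $B\cup Z$ is a frame and $\delta(A)=\delta(B)$, then $A\cup Z$ is a frame.
\end{remark}

\begin{lemma}\label{orbits}
The group $G$ has finitely many orbits on the vertices and edges of $\mathcal G$. The infinite maximal factors form a single orbit.
\end{lemma}

\begin{proof}
Let $D$ be a factor. If $D$ contains no quadrangle, then Fact~\ref{f:planes}(2) gives $|A|\leq2\delta(A)$ for all finite $A\subseteq D$. So $D$ is a strong set with at most $2r$ vertices. Otherwise, by Fact~\ref{f:planes}(1), we have $D=\cl A$ for a strong copy $A$ of $\pi_0^k$, where $k=\delta(D)-4$.

A vertex $D$ of $\mathcal G$ is completed to $\Gamma$ by one pendant vertex $x$. An edge is given by a factor $D$ with $\delta(D)=r-2$ and two pendant vertices $x,y$. If $D$ is finite, then $D+x$, respectively $D+x+y$, is a frame of bounded size. By Lemma~\ref{extension} this accounts for finitely many orbits.

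Let $D$ be infinite, with $A$ as above. The opposition relation of the plane $D$ is connected. By Lemma~\ref{pendant} we can move $x$, and then $y$, by perspectivities in $D$ until they are points on the line of $A$. This does not change $\cl{D+x}$ or $\cl{D+y}$. By Remark~\ref{shrink}, $A+x$, respectively $A+x+y$, is now a frame isomorphic to $\pi_0^m$. By Lemma~\ref{extension} this accounts for one orbit of vertices and at most one orbit of edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generators}]
Let $K_m$ be the pointwise stabilizer of $\pi^{m-1}$ in $G$. By Lemma~\ref{connected}(2), it consists of the elementary collineations. We prove the second assertion by induction on $m$. By Lemmas~\ref{connected}(1) and~\ref{orbits} and Fact~\ref{f:groups}(1), $G$ is generated by finitely many elements, the stabilizers of finitely many finite maximal factors, and the setwise stabilizer of $\pi^{m-1}$.

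Let $E$ be a finite maximal factor. Its pointwise stabilizer has finite index in its stabilizer, and consists of the $g_\rho$. These commute with the perspectivities between vertices of $E$, so $g_\rho g_{\rho'}=g_{\rho'\circ\rho}$. The projectivities $\rho$ form a quotient of the fundamental group of a component of the finite opposition graph of $E$. Hence the stabilizer of $E$ is finitely generated.

Now let $E=\pi^{m-1}$ and $x=x_{m-2}$. Let $f\in\Aut(E)$, and let $x'$ be the image of $x$ under a projectivity in $E$ from $\ell$ to $f(\ell)$. As in Lemma~\ref{orbits}, $f(\pi_0^{m-1})+x'$ is a frame isomorphic to $\pi_0^m$. So $f$ extends to an element of $G$ sending $x$ to $x'$. The stabilizer of $E$ is therefore generated by $K_m$ and one extension of each member of a generating set of $\Aut(E)$.

For $m=5$ we are done, since $\Aut(\pi^4)$ is finitely generated by \cite{sandler1} or by Theorem~\ref{polygons}(1). For $m>5$, the group $\Aut(E)$ is generated by $K_{m-1}$ and a finite set. Each $f\in K_{m-1}$ fixes $\ell$, so it has an extension fixing $x$. This extension lies in $\theta K_m\theta$, where $\theta\in G$ interchanges $x_{m-3}$ and $x_{m-2}$ and fixes the rest of $\pi_0^m$. Adding $\theta$ to the finite set of generators completes the induction.
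\end{proof}

\section{Cube Complexes}\label{s:cubes}

\begin{fact}\label{f:cubes}
A simply connected cube complex whose vertex links are flag simplicial complexes is CAT(0) (Gromov; see \cite[Appendix B]{leary} for unbounded dimension). A countable group acting with finite vertex stabilizers on a locally finite CAT(0) cube complex has the Haagerup property \cite{NR,CMV}.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{cubes}]
An \emph{arc over} a frame $A$ is the interior of a path of length $n-1$ which has its ends in $A$ and is not contained in $A$. Let $\gamma_1,\dots,\gamma_d$ be distinct arcs over $A$. By Lemma~\ref{arc} and induction on $d$, they are pairwise disjoint and non-adjacent, and all the sets $A\cup\bigcup_{i\in I}\gamma_i$ with $I\subseteq\{1,\dots,d\}$ are frames. We let these $2^d$ frames span a cube. This defines a locally finite cube complex on the set of frames. It is connected by Proposition~\ref{basic}, and $G$ acts on it with finite vertex stabilizers by Lemma~\ref{extension}.

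An edge at a frame $B$ either adds an arc over $B$ or deletes a clean arc of $B$. A set of such edges spans a cube exactly when the deleted arcs are pairwise disjoint and contain no endpoint of any of the arcs involved. The cube is then unique. This is a condition on pairs, so the links are flag simplicial complexes.

Finally, take a non-constant closed edge path and a frame $B$ containing all its terms. Let $A$ be a term of least size. The neighbouring terms are $A\cup\gamma$ and $A\cup\gamma'$, for arcs $\gamma,\gamma'$ over $A$. If $\gamma=\gamma'$, we shorten the path. Otherwise we replace $A$ by $A\cup\gamma\cup\gamma'\subseteq B$, which is a homotopy across a square. Each operation either decreases the length, or keeps it and increases the total size of the terms. All terms stay inside $B$, so the process ends with a constant path. Thus the complex is simply connected, and Fact~\ref{f:cubes} applies.
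\end{proof}

\begin{thebibliography}{99}

\bibitem{alltop} W. O. Alltop, \emph{Free planes and collineations}, Canad. J. Math. \textbf{20} (1968).

\bibitem{AT} A.-M. Ammer and K. Tent, \emph{On the model theory of open generalized polygons}, Model Theory \textbf{3} (2024), no. 2; arXiv:2308.03677.

\bibitem{BLZ} J. Blanc, S. Lamy and S. Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021).

\bibitem{CMV} P.-A. Cherix, F. Martin and A. Valette, \emph{Spaces with measured walls, the Haagerup property and property (T)}, Ergodic Theory Dynam. Systems \textbf{24} (2004).

\bibitem{farley} D. S. Farley, \emph{Finiteness and CAT(0) properties of diagram groups}, Topology \textbf{42} (2003).

\bibitem{GRRS} A. Grishkov, D. Rasskazova, M. Rasskazova and I. Stuhl, \emph{Free Steiner triple systems and their automorphism groups}, J. Algebra Appl. \textbf{14} (2015).

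\bibitem{hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. \textbf{54} (1943).

\bibitem{HP} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, Ann. Pure Appl. Logic \textbf{172} (2021); arXiv:1811.03351.

\bibitem{kramer} L. Kramer, \emph{Compact polygons}, Dissertation, T\"ubingen, 1994; arXiv:math/0104064.

\bibitem{leary} I. J. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. \textbf{6} (2013).

\bibitem{NR} G. Niblo and L. Reeves, \emph{Groups acting on CAT(0) cube complexes}, Geom. Topol. \textbf{1} (1997).

\bibitem{paolini} G. Paolini, \emph{Computable Scott sentences for quasi-Hopfian finitely presented structures}, arXiv:2010.13167.

\bibitem{sandler1} R. Sandler, \emph{The collineation groups of free planes}, Trans. Amer. Math. Soc. \textbf{107} (1963).

\bibitem{sandler2} R. Sandler, \emph{The collineation groups of free planes. II: A presentation for the group $G_2$}, Proc. Amer. Math. Soc. \textbf{16} (1965).

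\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{sieben} L. C. Siebenmann, \emph{A characterization of free projective planes}, Pacific J. Math. \textbf{15} (1965).

\bibitem{tits} J. Tits, \emph{Endliche Spiegelungsgruppen, die als Weylgruppen auftreten}, Invent. Math. \textbf{43} (1977).

\end{thebibliography}

\end{document}
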